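\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\bv{\mathbf{v}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\e{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Classification of least total curvature flows]{Classification of least total curvature Euler flows in a strip by their far fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Least total curvature solutions of the steady Euler system in a strip have so far been known through particular examples. We determine exactly which limiting wall velocities they can have, and we realize all of these by smooth flows. We then give a necessary and sufficient one-dimensional condition for two Lipschitz shear flows to be joined by such a solution, and prove that the connection is unique up to translation. The only exceptions are flows cut in two by stagnation points; these have zero flux and are never $C^2$. Finally, a Lipschitz shear flow which is nonzero almost everywhere occurs at one end if and only if it changes sign at most once.
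\end{abstract}

\maketitle

\section{Introduction}

We study the steady Euler system in the strip $\Omega=\R\times(0,1)$ with the slip condition,
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\quad \Div\bv=0\quad\text{in }\Omega,\qquad v_2=0\quad\text{on }\partial\Omega .
\end{equation}
Points of $\Omega$ are written $(x,y)$. The simplest solutions are the shear flows $(U(y),0)$. Hamel and Nadirashvili \cite{HN} showed that there are no other $C^2$ solutions with $\inf|\bv|>0$. A characterization of shear flows by their streamlines was recently found in \cite{GWXY}. Non-shear solutions tending to the same shear flow at both ends were constructed in \cite{HXZ}.

Gui, Xie and Xu \cite{GXX} proved that the directions of a bounded non-shear solution $\bv\in C^2(\overline\Omega)$ fill either the whole circle, or the closed upper or lower semicircle. Solutions of the second kind are called \emph{least total curvature flows}, because they are the non-shear extremals of a sharp lower bound for $\int|v_1\nabla v_2-v_2\nabla v_1|^2/|\bv|^2$; see also \cite{GLXX}. If $v_2\ge0$, then $v_1$ is monotone along each wall. By \cite{GXX}, the limits
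\[
\underline v_\pm=\lim_{x\to\pm\infty}v_1(x,0),\qquad \bar v_\pm=\lim_{x\to\pm\infty}v_1(x,1)
\]
determine the total curvature and obey the balancing law
\begin{equation}\label{balance}
\bar v_+^2-\bar v_-^2=\underline v_+^2-\underline v_-^2 .
\end{equation}

The velocity may change sign on both walls, on neither, or on exactly one. An example of the first pattern was given in \cite{GXX}, and one of the second by De Regibus and Ruiz \cite{DR}. The main theorem of Gui, Ruiz, Xie and Xu \cite{GRXX} is that the third pattern also occurs. These works give particular flows, and they leave open which wall velocities and which far fields are possible. We address both questions here.

By a \emph{flow} we mean a bounded solution $\bv\in H^1_{\rm loc}(\overline\Omega)$ of \eqref{Euler} whose vorticity $\omega$ is bounded on bounded sets. This includes all bounded $C^1(\overline\Omega)$ solutions. For a flow, $\bv,P\in W^{1,p}_{\rm loc}(\overline\Omega)$ for every $p<\infty$. We say that a flow has \emph{least total curvature} if $v_2\not\equiv0$ and $v_2$ does not change sign. For $C^2$ flows this agrees with the notion above. We call such a flow \emph{upward} if $v_2\ge0$, which can be arranged by replacing $\bv$ with $-\bv$.

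\begin{theorem}\label{thm_wall}
Four real numbers $\underline v_\pm,\bar v_\pm$ are the limiting wall velocities of an upward flow if and only if they satisfy \eqref{balance} and
\begin{equation}\label{strict}
\underline v_+<\underline v_-,\qquad \bar v_-<\bar v_+ .
\end{equation}
In that case the flow can be chosen in $C^\infty(\overline\Omega)$, with $v_2>0$ in $\Omega$ and with $v_1$ strictly monotone along each wall.
\end{theorem}

The main theorem of \cite{GRXX} follows by taking $\underline v_-=\bar v_-=-1$ and any $\bar v_+=-\underline v_+>1$.

We next describe the flows themselves. The stream function $u(x,y)=-\int_0^yv_1(x,t)\,dt$ satisfies $\bv=(-u_y,u_x)$ and $\Delta u=\omega$, and it equals a constant $c$ on the upper wall. For an upward flow, $u$ is Lipschitz and nondecreasing in $x$. Hence it has uniform limits $\phi(y)$ as $x\to-\infty$ and $\varphi(y)$ as $x\to+\infty$. We call $U_-=-\phi'$ and $U_+=-\varphi'$ the \emph{far fields}. They are Lipschitz exactly when $\omega$ is bounded (Lemma \ref{lem_vort}).

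Conversely, given Lipschitz functions $U_\pm$ on $[0,1]$, put
\begin{gather*}
\phi(y)=-\int_0^yU_-,\qquad \varphi(y)=-\int_0^yU_+,\qquad P_\pm=-\int_0^1U_\pm^2,\\
D=\{(y,s):0<y<1,\ \phi(y)<s<\varphi(y)\},\qquad \cK=\{\psi\in H^1(0,1):\phi\le\psi\le\varphi\}.
\end{gather*}
A \emph{chord} is a maximal horizontal segment of $D$. We say that $(U_-,U_+)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\phi(1)=\varphi(1)$, and $\phi<\varphi$ in $(0,1)$.
\item[(A2)] There is a Lipschitz function $\cB$ on $\overline D$, constant on each chord, with
\[
\cB(y,\phi(y))=P_-+\tfrac12U_-(y)^2,\qquad \cB(y,\varphi(y))=P_++\tfrac12U_+(y)^2 .
\]
\item[(A3)] The functional $I(\psi)=\int_0^1\big(\frac12\psi'^2+\cB(y,\psi)\big)\,dy$ is positive on $\cK\setminus\{\phi,\varphi\}$.
\end{itemize}
Note that $\cB$ is determined by $U_\pm$ and that $I(\phi)=I(\varphi)=0$. Conditions (A1) and (A2) say that the two shear flows are ordered and have the same flux, flow force and Bernoulli constants, as in Benjamin's theory of conjugate flows \cite{B}.

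An upward flow is called \emph{split} if $c=0$, $\phi<0<\varphi$ in $(0,1)$, and $\bv=0$ on $\{u=0\}\cap\Omega$.

\begin{theorem}\label{thm_class}
Let $U_-$ and $U_+$ be Lipschitz functions on $[0,1]$.
\begin{itemize}
\item[(i)] If $(U_-,U_+)$ is admissible, then there is an upward flow with these far fields, and it is unique up to horizontal translation.
\item[(ii)] If an upward flow has far fields $U_\pm$ and is not split, then $(U_-,U_+)$ is admissible.
\item[(iii)] A split flow with far fields $U_\pm$ is not in $C^2(\overline\Omega)$. It is the sum of two non-split upward flows, with stream functions $\max\{u,0\}$ and $\min\{u,0\}$.
\end{itemize}
\end{theorem}

Thus the non-split upward flows with bounded vorticity correspond bijectively, modulo translations, to the admissible pairs. If only one end is prescribed, the answer is explicit.

\begin{theorem}\label{thm_one}
Let $U$ be Lipschitz on $[0,1]$, with $U\ne0$ almost everywhere. There is a least total curvature flow with bounded vorticity which tends to $(U,0)$ as $x\to-\infty$ if and only if $U$ changes sign at most once. In that case the pressure drop $P_--P_+$ can be any positive number. If $U$ is affine, or smooth and without zeros, the flow can be chosen in $C^\infty(\overline\Omega)$.
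\end{theorem}

\begin{remark}
Suppose that $\cB$ is a $C^2$ function of $s$ alone and that $\phi,\varphi$ are adjacent global minimizers. Then the existence in Theorem \ref{thm_class}(i) is \cite[Proposition 2.1]{GRXX}, which extends \cite{DR}; see also \cite{R}. The necessity of such hypotheses for semilinear equations is discussed in \cite{DR}. Theorem \ref{thm_class} assumes no semilinear equation and no nondegeneracy of the far fields. This matters, since some flows in Theorem \ref{thm_one} solve no equation $\Delta u=f(u)$ (Remark \ref{rem_branch}).
\end{remark}

\begin{remark}
Split flows exist, and uniqueness fails for them (Remark \ref{rem_split}). The flow in Theorem \ref{thm_one} cannot always be $C^2$ (Remark \ref{rem_Pois}). We do not classify flows with unbounded vorticity, although Theorem \ref{thm_wall} applies to them.
\end{remark}

The proofs rest on using $y$ and $s=u$ as independent variables. The primitive $\Pi$ of the horizontal momentum flux then becomes a function on $D$ whose boundary values depend only on $U_\pm$. It calibrates $I$, which gives necessity, and a comparison of two such functions gives uniqueness. Calibration by the translates of a monotone solution goes back to \cite{AAC}, and flow force functions have been used for water waves in \cite{KLW}. To build admissible pairs we extend the Bernoulli function beyond the range of a given profile, a freedom also exploited in \cite{GRXX,HXZ}. Instead of tuning a parameter, we write down the second profile directly. This is what allows the data to be prescribed exactly.

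Section \ref{sec_struct} develops the structure of upward flows, and Section \ref{sec_class} proves Theorem \ref{thm_class}. Admissible pairs are constructed in Section \ref{sec_pairs}. Theorems \ref{thm_wall} and \ref{thm_one} are proved in Section \ref{sec_last}.

\section{Structure of upward flows}\label{sec_struct}

Let $B=P+\frac12|\bv|^2$ and $Q=v_1\nabla v_2-v_2\nabla v_1$. The momentum equation is equivalent to $\nabla B=\omega\nabla u$, and also to $Q=(-P_y,P_x)$. If $v_2\ge0$, the first form gives
\begin{equation}\label{Bern}
|B(x',y)-B(x,y)|\le\|\omega\|_{L^\infty((x,x')\times(0,1))}\,\big(u(x',y)-u(x,y)\big)
\end{equation}
for $x<x'$ and $0\le y\le1$. The class of upward flows is invariant under
\begin{equation}\label{sym}
u\mapsto-u(-x,y)\qquad\text{and}\qquad u\mapsto u(x,1-y)-c .
\end{equation}

The first assertion of the next lemma is from \cite{GXX} for $C^1$ flows. The test function in the proof is adapted from that paper.

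\begin{lemma}\label{lem_wall}
For a flow with $v_2\ge0$, the function $v_1(\cdot,0)$ is nonincreasing, $v_1(\cdot,1)$ is nondecreasing, and \eqref{balance} holds. If one of these two functions is constant, then $v_2\equiv0$.
\end{lemma}

\begin{proof}
For $x<x'$, the function $u(x',\cdot)-u(x,\cdot)$ is nonnegative and vanishes at $0$ and $1$. This gives the monotonicity. Integrating $(v_1v_2)_x+(P+v_2^2)_y=0$, we find
\begin{equation}\label{vert}
\int_x^{x'}\big[(P+v_2^2)(t,y)-P(t,0)\big]dt=\int_0^y\big[(v_1v_2)(x,t)-(v_1v_2)(x',t)\big]dt .
\end{equation}
The right side is bounded. Since $\int_\Omega v_2=\int_0^1(\varphi-\phi)<\infty$, it tends to zero along suitable sequences $x\to-\infty$, $x'\to+\infty$. By \eqref{Bern}, $B$ is constant on each wall, so
\[
d(x):=P(x,1)-P(x,0)={\rm const}+\tfrac12\big(v_1(x,0)^2-v_1(x,1)^2\big).
\]
By \eqref{vert} with $y=1$, both limits $d(\pm\infty)$ vanish. This proves \eqref{balance}.

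Suppose that $v_1(\cdot,0)$ is constant; the other case is symmetric. Then $\bar v_+^2=\bar v_-^2$, and $d=\frac12(\bar v_+^2-v_1(\cdot,1)^2)\ge0$ by monotonicity. Now \eqref{vert} forces $d\equiv0$. So we may assume that $P=0$ on both walls.

For $0<\e<1$ let $\theta_\e\in(0,\pi)$ be the argument of $\bv_\e=(v_1,v_2+\e)$. Then $\nabla\theta_\e=(Q-\e\nabla v_1)/|\bv_\e|^2$. For a cutoff $\eta(x)$ we have $\int Q\cdot\nabla(\eta^2\theta_\e)=0$, because $P$ vanishes on the walls. Hence
\[
\int_\Omega\eta^2\frac{|Q|^2}{|\bv_\e|^2}\le2\pi\int_\Omega|\eta\eta'||Q|+\int_\Omega\eta^2\frac{\e|\bv|}{|\bv|^2+\e^2}|\nabla\bv|^2 .
\]
The last term tends to zero with $\e$ by dominated convergence. As $\bv$ is bounded, we obtain $\int\eta^2|Q|^2\le C\int\eta'^2$. Thus $Q=0$ and $P\equiv0$. Finally, \eqref{vert} gives $\int_\R v_2(t,y)^2dt=0$ for every $y$.
\end{proof}

In the rest of this section $\bv$ is an upward flow.

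\begin{lemma}\label{lem_pos}
We have $\phi<\varphi$ in $(0,1)$. At any point of $\Omega$ where $v_2=0$, also $v_1=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi(y_0)=\varphi(y_0)$ with $0<y_0<1$. The ordered functions $u(x,\cdot)$ all touch at $y_0$. So $v_2=0$ and $v_1$ is constant on the line $y=y_0$. Lemma \ref{lem_wall}, applied in the two substrips, gives $v_2\equiv0$, a contradiction.

Suppose that $v_2=0\ne v_1$ at $(x_0,y_0)\in\Omega$. Near this point $q=v_2/|v_1|\ge0$ solves $\Div(v_1^2\nabla q)=\pm\Div Q=0$. By the Harnack inequality $v_2$ vanishes near the point, and there $\bv$ is independent of $x$. Thus $\{x:\bv(x,y_0)=\bv(x_0,y_0)\}$ is open and closed. This gives $\phi(y_0)=\varphi(y_0)$, which was excluded.
\end{proof}

Define
\[
T(x,y)=(y,u(x,y)),\qquad \Pi(x,y)=\int_0^y(P+v_1^2)(x,t)\,dt .
\]
The horizontal momentum equation gives $\Pi_x=-v_1v_2$. In particular $\Pi(\cdot,1)$ is constant, and we normalize $P$ so that it vanishes.

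The map $T:T^{-1}(D)\to D$ is proper and onto. Its fibres are points or horizontal segments. On such a segment $\bv=0$ by Lemma \ref{lem_pos}, and $B$ and $\Pi$ are constant. Therefore $\bv,P,\Pi,B$ descend to continuous functions on $D$, which we denote by $\bv^*,P^*,\Pi^*,\cB$. Let also $X(y,s)=\inf\{x:u(x,y)\ge s\}$. Changing variables in $x$, we have
\begin{equation}\label{cov}
\int_Dg\,dy\,ds=\int_{\{v_2>0\}}(g\circ T)\,v_2\,dx\,dy .
\end{equation}
In particular $v_2^*>0$ almost everywhere in $D$.

\begin{lemma}\label{lem_hod}
The function $\cB$ is constant on chords and locally Lipschitz. Moreover $\Pi^*\in C^1(D)$, and
\[
\partial_y\Pi^*=P^*,\qquad\partial_s\Pi^*=-v_1^*,\qquad\partial_yX=v_1^*/v_2^*,
\]
the last identity holding in the sense of distributions.
\end{lemma}

\begin{proof}
Let $h\in W^{1,1}_{\rm loc}(\Omega)$, and let $g$ be locally bounded on $D$ with $g\circ T=h$ on $\{v_2>0\}$. For $\zeta\in C^1_c(D)$ we have $\bv\cdot\nabla(\zeta\circ T)=v_2\,\zeta_y\circ T$. So \eqref{cov} gives
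\[
\int_Dg\,\zeta_y=\int_\Omega h\,\bv\cdot\nabla(\zeta\circ T)=-\int_{\{v_2>0\}}(\zeta\circ T)\,\bv\cdot\nabla h .
\]
Thus $\partial_yg$ is the function induced on $D$ by $\bv\cdot\nabla h/v_2$. For $h=B$, $\Pi$ and $x$, this quotient equals $0$, $P$ and $v_1/v_2$. The assertions about the variable $s$ follow from \eqref{Bern} and $\Pi_x=-v_1u_x$.
\end{proof}

\begin{lemma}\label{lem_vort}
The far fields are Lipschitz if and only if $\omega$ is bounded.
\end{lemma}

\begin{proof}
If $\omega$ is bounded, then so are $\phi''$ and $\varphi''$, which are weak limits of its translates.

Conversely, let $|\phi''|,|\varphi''|\le L$. We have $\omega=(\partial_s\cB)\circ T$ almost everywhere in $\{v_2>0\}$, and $\omega=0$ almost everywhere in $\{\bv=0\}$. So it suffices to prove $|\partial_s\cB|\le L$ almost everywhere.

By Sard's theorem, almost every point of $D$ lies at a level $s_0\notin\{0,c\}$ which is a regular value of $\phi$ and $\varphi$. Its chord ends at a point $(y_0,s_0)$ with $0<y_0<1$, say on the graph of $\varphi$, and $\varphi'(y_0)\ne0$. By transversality there is a Lipschitz function $\beta$ such that $\cB=\beta(s)$, both near the given point and in the part of $D$ near $(y_0,s_0)$. For $y$ near $y_0$ we have $u(x,y)<\varphi(y)$, since otherwise $v_2=0$ and $v_1=-\varphi'(y)\neq0$ at $(x,y)$. Hence $B=\beta(u)$, and $\Delta u$ is bounded, in a half-strip $(R,\infty)\times(y_0-r,y_0+r)$.

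By interior estimates the translates of $u$ converge to $\varphi$ in $C^1_{\rm loc}$ there. So those of $P$ converge to $\beta(\varphi)-\frac12\varphi'^2$. This limit is constant, because $P_y=-(v_1v_2)_x-(v_2^2)_y$. Therefore $\beta'(\varphi)=\varphi''$, and $|\beta'|\le L$ near $s_0$.
\end{proof}

\begin{pro}\label{pro_cal}
Suppose that $\omega$ is bounded. Then $\bv\to(U_\pm,0)$ and $P\to P_\pm$ uniformly as $x\to\pm\infty$, and {\rm(A1)} and {\rm(A2)} hold. For every $\psi\in\cK$,
\begin{equation}\label{cal}
I(\psi)=\frac12\int_0^1\Big[\big(\psi'+v_1^*(y,\psi)\big)^2+v_2^*(y,\psi)^2\Big]dy .
\end{equation}
\end{pro}

\begin{proof}
Uniform $C^{1,\alpha}$ estimates for $u$ give the convergence of $\bv$. By \eqref{Bern}, $B$ converges uniformly, and hence so does $P$. The limits of $P$ are constant by the vertical momentum equation, and they equal $P_\pm$ because $\Pi(\cdot,1)=0$.

Now $T$ extends to a continuous map of $[-\infty,\infty]\times[0,1]$ onto $\overline D$. The functions $B$ and $\Pi$ are constant on its fibres, and so are $\bv$ and $P$ when $0<y<1$. Thus $\cB,\Pi^*\in C(\overline D)$, while $\bv^*$ and $P^*$ are bounded and continuous on $\overline D\setminus\{(0,0),(1,c)\}$. The function $\cB$ has the boundary values required in (A2). It is Lipschitz in $s$ by \eqref{Bern}, and uniformly Lipschitz along the curves $y\mapsto T(x,y)$, so it is Lipschitz on $\overline D$.

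If the graph of $\psi$ over $(0,1)$ lies in $D$, then Lemma \ref{lem_hod} gives
\[
\tfrac12\psi'^2+\cB(y,\psi)-\frac{d}{dy}\Pi^*(y,\psi)=\tfrac12(\psi'+v_1^*)^2+\tfrac12(v_2^*)^2 .
\]
Since $\Pi^*(0,0)=\Pi^*(1,c)=0$, integration yields \eqref{cal}. For general $\psi\in\cK$, apply this to $(1-t)\psi+\frac t2(\phi+\varphi)$ and let $t\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm_class}}\label{sec_class}

We treat existence, necessity and uniqueness in turn. The existence proof follows the approximation scheme of \cite{DR,GRXX}, modified to allow a Lipschitz function $\cB$ that depends on the chord.

\begin{pro}\label{pro_exist}
Every admissible pair is the pair of far fields of an upward flow. Suppose in addition that $\cB=\beta(s)$ with $\beta$ smooth, and that $\phi$ and $\varphi$ solve $\psi''=\beta'(\psi)$. Then $\bv\in C^\infty(\overline\Omega)$, $v_2>0$ in $\Omega$, and $v_1$ is strictly monotone along each wall.
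\end{pro}

\begin{proof}
{\bf Step 1. Monotone minimizers.} For $w\in H^1_{\rm loc}(\overline\Omega)$ with $\phi\le w\le\varphi$, let
\[
J(w)=\int_\R\Big(\tfrac12\|w_x(x,\cdot)\|_{L^2}^2+I(w(x,\cdot))\Big)dx .
\]
The integrand is nonnegative by (A3). Let $\cX_n$ consist of those $w$ which equal $\phi$ for $x\le-n$ and $\varphi$ for $x\ge n$. The minimum $d_n$ of $J$ on $\cX_n$ is attained, and $d_n$ decreases to a limit $d_\infty\ge0$. Among the minimizers choose $u_n$ with the least integral over $(-n,n)\times(0,1)$.

For $t>0$ put $u_n^t=u_n(\cdot+t,\cdot)$. Then $\min\{u_n,u_n^t\}\in\cX_n$, while $\max\{u_n,u_n^t\}$ is a translate of an element of $\cX_n$. Their energies add up to $2d_n$, so the first is a minimizer. By the choice of $u_n$ we get $u_n\le u_n^t$. Thus $u_n$ is nondecreasing in $x$.

{\bf Step 2. The limit.} Translate $u_n$ so that $\int_0^1u_n(0,y)\,dy=\frac12\int_0^1(\phi+\varphi)$. A subsequence converges weakly in $H^1_{\rm loc}$ to a function $u$ with the same normalization, with $u_x\ge0$ and $J(u)\le d_\infty$.

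Choose $x_k\to+\infty$ with $I(u(x_k,\cdot))\to0$. The functions $u(x_k,\cdot)$ converge weakly in $H^1$ to $u(+\infty,\cdot)$, which is therefore a zero of $I$. By (A3) and the normalization, this limit is $\varphi$. The convergence is strong because the energies converge. The same holds at $-\infty$ with $\phi$.

Let $\phi\le w\le\varphi$, with $w=u$ outside a bounded set. Replace $w$ on $[x_k,x_k+1]$ by the linear interpolation to $\varphi$, and by $\varphi$ beyond. Do the same at the other end. The added energy tends to zero, so $J(w)\ge d_\infty\ge J(u)$.

{\bf Step 3. The Euler system.} Let $\Lambda$ bound $|\phi''|$, $|\varphi''|$ and the Lipschitz constant of $\cB$. For $\eta\in C_c^\infty(\Omega)$ put $w=u+t\eta$ and $\bar w=\max\{\phi,\min\{w,\varphi\}\}$. With $z=(w-\varphi)_+$,
\[
\frac12\int\big(|\nabla w|^2-|\nabla\min\{w,\varphi\}|^2\big)=\int\Big(\frac12|\nabla z|^2-\varphi''z\Big)\ge-\Lambda\int z ,
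\]
and similarly for $\phi$. Since $|w-\bar w|$ and $|\bar w-u|$ are at most $|t\eta|$, we obtain
\[
0\le J(\bar w)-J(u)\le t\int\nabla u\cdot\nabla\eta+\frac{t^2}2\int|\nabla\eta|^2+2\Lambda|t|\int|\eta| .
\]
Hence $|\Delta u|\le2\Lambda$. So $u\in W^{2,p}_{\rm loc}(\overline\Omega)$ for all $p<\infty$, and $\nabla u$ is bounded.

Let $B=\cB(y,u)$, a Lipschitz function. In the open set $\{\phi<u<\varphi\}$, $B$ is locally a function of $u$ alone, and small inner variations $u(\cdot+t\xi)$ are competitors. They give $\int\xi\cdot(\nabla B-\Delta u\,\nabla u)=0$. Almost everywhere on $\{u=\varphi\}$, the derivatives of $u$ up to second order agree with those of $\varphi$, and $\nabla B=\nabla(\frac12\varphi'^2)$. The same holds on $\{u=\phi\}$. Thus $\nabla B=\Delta u\,\nabla u$ almost everywhere in $\Omega$. So $\bv=(-u_y,u_x)$ and $P=B-\frac12|\bv|^2$ solve \eqref{Euler}.

Under the additional hypothesis, $\Delta u=\beta'(u)$ holds in $\{\phi<u<\varphi\}$ by ordinary variations, and almost everywhere on the contact sets. Hence $u$ is smooth and $\Delta v_2=\beta''(u)v_2$. The remaining assertions follow from the strong maximum principle, Hopf's lemma and $\partial_xv_1=-\partial_yv_2$.
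\end{proof}

\begin{pro}\label{pro_nec}
Consider an upward flow with bounded vorticity. If $\psi\in\cK\setminus\{\phi,\varphi\}$ and $I(\psi)=0$, then $\psi\equiv0$ and the flow is split.
\end{pro}

\begin{proof}
By \eqref{cal}, $\bv^*(y,\psi(y))=(-\psi'(y),0)$. In particular $\psi'$ is continuous in $(0,1)$. On the open set $O=\{y:\phi<\psi<\varphi\}$, Lemma \ref{lem_pos} gives $\psi'=0$. Near any other point of $(0,1)$, the function $\psi'$ agrees with one of $\phi',\varphi'$ on a closed set and is constant on the complementary intervals. So $\psi'$ is Lipschitz.

The continuous function $P^*(y,\psi(y))$ equals $P_-$ or $P_+$ outside $O$. On each component of $O$ it equals $\cB$ and is constant. Having only countably many values, it is a constant $p$.

Consequently $(\bv,P)$ agrees on $\{u=\psi\}\cap\Omega$ with the shear solution $((-\psi',0),p)$. Using the former on $\{u>\psi\}$ and the latter elsewhere, we obtain $W^{1,q}_{\rm loc}$ functions, for all $q<\infty$, which solve \eqref{Euler} almost everywhere. This is a flow with stream function $\max\{u,\psi\}$. Its limits are $\psi$ and $\varphi\neq\psi$, so it is upward. Lemma \ref{lem_pos} gives $\psi<\varphi$ in $(0,1)$. Using $\min\{u,\psi\}$ we get $\phi<\psi$ in the same way. Thus $O=(0,1)$, $\psi\equiv0$, and $\bv=0$ on $\{u=0\}\cap\Omega$.
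\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class}]
Part (ii) follows from Lemma \ref{lem_vort} and Propositions \ref{pro_cal} and \ref{pro_nec}.

{\bf Step 1. Split flows.} For a split flow, $I(0)=0$ by \eqref{cal}. The preceding proof shows that $\max\{u,0\}$ and $\min\{u,0\}$ define upward flows. They are not split, since each has a zero far field. By Lemma \ref{lem_wall}, $\varphi'(0)>0$, so $u_y(x_0,0)>0$ for some $x_0$.

Suppose that $\bv\in C^2(\overline\Omega)$. For small $y$ we can write $B(x_0,y)=\beta(u(x_0,y))$. Here $\beta\in C^2([0,\e])$, because $\beta'(u)=\omega$ and $\omega\in C^1$. Take a small disc in $\{u>0\}$ whose boundary meets $\{u=0\}$ at a point $z\in\Omega$. Since $\phi<0<\varphi$ and $\varphi'(0)>0$, the images under $T$ of the points of the disc near $z$ lie on chords through the points $T(x_0,y)$ with $y$ small. Hence $\Delta u=\beta'(u)$ and $\Delta v_2=\beta''(u)v_2$ there.

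The function $v_2$ does not vanish identically in this part of the disc, for otherwise $\bv=0$ and $u=0$ there. Hopf's lemma gives $\nabla v_2(z)\ne0$. But $z$ is an interior minimum of $v_2$. This contradiction proves (iii).

{\bf Step 2. The velocity on $D$ is unique.} Existence in (i) is Proposition \ref{pro_exist}. Let $\bv$ and $\tilde\bv$ be upward flows with the same admissible far fields. Both have bounded vorticity, and they have the same $\cB$. In this step we omit the stars.

On the graphs of $\phi$ and $\varphi$, both $\Pi$ and $\tilde\Pi$ equal $\int_0^y(P_\mp+U_\mp^2)$. So $W=\Pi-\tilde\Pi$ vanishes on $\partial D$. By Lemma \ref{lem_hod},
\[
W_y=\tfrac12(|\tilde\bv|^2-|\bv|^2),\qquad W_s=\tilde v_1-v_1 .
\]
It follows that
\begin{align*}
W_y-v_1W_s&=\tfrac12|\tilde\bv-\bv|^2+v_2(\tilde v_2-v_2),\\
W_y-\tilde v_1W_s&=-\tfrac12|\tilde\bv-\bv|^2+\tilde v_2(\tilde v_2-v_2).
\end{align*}
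Let $h\in C^1(\R)$ vanish on $[-\e,\e]$, with $h'>0$ elsewhere. Then $h(W)\in C^1_c(D)$. The integrals over $\Omega$ of $\partial_y[h(W)\circ T]$ and $\partial_y[h(W)\circ\tilde T]$ are zero. Writing $F=\frac12h'(W)|\tilde\bv-\bv|^2$ and using \eqref{cov}, we get
\[
\int_\Omega F\circ T+\int_Dh'(W)(\tilde v_2-v_2)=0,\qquad-\int_\Omega F\circ\tilde T+\int_Dh'(W)(\tilde v_2-v_2)=0 .
\]
Subtracting gives $F\equiv0$. As $\e$ is arbitrary, $\nabla W=0$ wherever $W\ne0$. Therefore $W\equiv0$. This yields $\tilde v_1=v_1$ and $|\tilde\bv|=|\bv|$, so $\tilde\bv=\bv$ on $D$.

{\bf Step 3. Recovering the flow.} By Lemma \ref{lem_hod}, $\partial_y(X-\tilde X)=0$ in $D$. On the open set $D_0=\{v_2^*>0\}$, both $X$ and $\tilde X$ are $C^1$ with gradient $(v_1^*/v_2^*,1/v_2^*)$.

Every chord meets $D_0$. Otherwise $\bv^*=0$ on it, and continuing it by arcs of $\phi$ or $\varphi$ would give, by \eqref{cal}, a zero of $I$ excluded by (A3). Hence every point of $D$ has a neighbourhood in which $X-\tilde X$ is almost everywhere constant. Since $D$ is connected, $X-\tilde X$ equals a constant $t$ almost everywhere. This means that $\tilde u(x,y)=u(x+t,y)$.
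\end{proof}

\section{Construction of admissible pairs}\label{sec_pairs}

Let $\chi\in C^{1,1}([0,1])$ satisfy $\chi(0)=0$ and $\chi(1)=c$. Assume that $\chi$ is nondecreasing on $[0,y_0]$ and nonincreasing on $[y_0,1]$ for some $y_0\in[0,1]$. Assume also that either $\chi'\ne0$ almost everywhere or $\chi\equiv0$. Put $m=\chi(y_0)$.

The relation $\beta(\chi)=\frac12\chi'^2$ defines a Lipschitz function $\beta_l$ on $[0,m]$ from the left branch, and a Lipschitz function $\beta_r$ on $[c,m]$ from the right branch. Fix a smooth function $\beta_0$ near $m$ with $\beta_0(m)=\frac12\chi'(y_0)^2$. We assume that one of the following holds:
\begin{itemize}
\item[(H1)] $\beta_0\ge0$ to the right of $m$;
\item[(H2)] $\chi''=-\sigma$ is a negative constant, $\chi'(y_0)=0$, and $\beta_0(s)=\sigma(m-s)$.
\end{itemize}

Given a function $\beta$ on $[m,M]$ which equals $\beta_0$ near $m$, define $b(y,s)$ for $\chi(y)\le s\le M$ as follows. It is $\beta(s)$ if $s\ge m$. If $s\le m$, it is $\beta_l(s)$ for $y\le y_0$ and $\beta_r(s)$ for $y\ge y_0$. Set
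\[
E(\psi)=\int_0^1\Big(\tfrac12\psi'^2+b(y,\psi)\Big)dy .
\]
For $e\ge0$ let
\[
G(e)=\int_0^m\sqrt{2(\beta_l+e)}\,ds+\int_c^m\sqrt{2(\beta_r+e)}\,ds=\int_0^1|\chi'|\sqrt{\chi'^2+2e}\,dy .
\]
Then $G(0)=E(\chi)$, $G$ is concave, and $0\le G'(e)<1$ for $e>0$. In particular
\[
A_0(\delta):=\delta-G(\delta)+G(0)\in(0,\delta]\qquad\text{for }\delta>0 .
\]

\begin{pro}\label{pro_cap}
Let $\delta>0$ and $0\le\gamma<A_0(\delta)$. There are $M>m$, a smooth function $\beta$ on $[m,M]$ equal to $\beta_0$ near $m$, and $\varphi\in C^{1,1}([0,1])$ with the following properties.
\begin{itemize}
\item[(a)] $\varphi=\chi$ at $0$ and $1$, $\varphi>\chi$ in $(0,1)$, $\max\varphi=M$, and $\varphi'(0)>0>\varphi'(1)$.
\item[(b)] $\frac12\varphi'^2=b(y,\varphi)+\delta$ and $E(\varphi)=E(\chi)-\gamma$.
\item[(c)] $E(\psi)>E(\varphi)$ for every $\psi\in H^1(0,1)\setminus\{\chi,\varphi\}$ with $\chi\le\psi\le\varphi$.
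\end{itemize}
\end{pro}

\begin{proof}
{\bf Step 1. The profile.} Put
\[
A=A_0(\delta)-\gamma,\qquad e_0=A/4,\qquad\tau=1-G'(\delta),\qquad\rho=\tfrac12(1-G'(e_0)).
\]
Choose $\ell\in(0,\tau/2)$ so small that
\begin{equation}\label{ell}
4\delta\ell\le A/4,\qquad2\ell\sqrt{1+2\delta/e_0}\le\rho ,
\end{equation}
and let $\lambda=\tau/2-\ell$. Then choose $k$ so large that
\begin{equation}\label{k}
2\delta/k\le A/4,\qquad\hat\delta:=\delta\coth^2(k\lambda)\le2\delta,\qquad k^{-1}\log(8\delta k/e_0)<\rho .
\end{equation}

Solve $\varphi'=\sqrt{2(\beta_l(\varphi)+\delta)}$ from $\varphi(0)=0$ until $\varphi$ reaches $m$, at a point $y_1$. Solve $\varphi'=-\sqrt{2(\beta_r(\varphi)+\delta)}$ backwards from $\varphi(1)=c$ until $\varphi$ reaches $m$, at a point $y_2$. Then $y_1\le y_0\le y_2$ and $y_1+1-y_2=G'(\delta)$, so $y_2-y_1=\tau$.

On $[y_1,y_2]$ we take $\varphi$ symmetric about the midpoint, with $\varphi'(y_1+t)=w(t)$ for $0\le t\le\tau/2$. Here $w$ is smooth, and
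\[
w(t)=\sqrt{2\delta}\,\frac{\sinh(k(\tau/2-t))}{\sinh(k\lambda)}\qquad\text{for }\ell\le t\le\tau/2 .
\]
Since $w(t)\le\sqrt{2\delta}\,\exp(-k(t-\ell))$ there, $2\int_\ell^{\tau/2}w^2\le2\delta/k\le A/4$. On $[0,\ell]$ we require the following.
\begin{itemize}
\item Near $0$, $w=z'$, where $z'=\sqrt{2(\beta_0(z)+\delta)}$ and $z(0)=m$.
\item Under (H1), $w\ge\sqrt{2\delta}$. Under (H2), where $z'=\sqrt{2\delta}-\sigma t$, we require $w'\ge-\sigma$ on $[0,r]$ and $w\ge\sqrt{2\delta}$ on $[r,\ell]$, for some $r\in(0,\ell)$ with $\sigma r\sqrt{2\delta}\le e_0/2$.
\item $2\int_0^{\tau/2}w^2=A$.
\end{itemize}
The first two requirements can be met with $2\int_0^\ell w^2$ arbitrarily close to $4\delta\ell\le A/4$. Adding a suitable nonnegative bump then achieves the third. Note that
\begin{equation}\label{barrier}
2\int_0^\ell(w^2-2\delta)\,dt\ge A/2 .
\end{equation}

Let $M_1=\varphi(y_1+\ell)$ and $M=\varphi(y_1+\tau/2)$. Define $\beta$ by $\beta(\varphi(y_1+t))=\frac12w(t)^2-\delta$, so that $\beta'(\varphi)=w'$. On $[m,M_1]$ we have $\beta\ge0$ under (H1), and $\beta\ge\max\{\beta_0,-e_0/2\}$ under (H2). On $[M_1,M]$, direct computation gives
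\[
\beta(s)=\tfrac12k^2(\hat M-s)^2-\hat\delta
\]
with a constant $\hat M>M$. On this interval $\beta$ decreases from $0$ to $-\delta$. Thus $\beta$ is smooth on $[m,M]$.

Property (a) holds because $\varphi$ crosses each level of the two branches faster than $\chi$. Property (b) holds because
\[
E(\varphi)=\int_0^1\varphi'^2-\delta=G(\delta)+A-\delta=G(0)-\gamma .
\]

{\bf Step 2. An auxiliary function.} For $e\in[e_0,\delta]$ let $\mu(e)\in[M_1,M]$ solve $\beta(\mu(e))=-e$. Define $g(e)=H(e)+S(e)-e$, where
\[
H(e)=G(e)+2\int_m^{M_1}\sqrt{2(\beta+e)}\,ds,\qquad S(e)=2\int_{M_1}^{\mu(e)}\sqrt{2(\beta+e)}\,ds .
\]
Then $g(\delta)=E(\varphi)$ and $g'(\delta)=G'(\delta)+\tau-1=0$. We claim that
\begin{equation}\label{gpos}
g(e)>g(\delta)\qquad\text{for }e_0\le e<\delta .
\end{equation}

On $[m,M_1]$ we have $\beta+e\ge e_0/2$, and hence $w^2/(2(\beta+e))\le1+2\delta/e_0$. By \eqref{ell},
\[
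H'(e)\le G'(e_0)+2\ell\sqrt{1+2\delta/e_0}\le1-\rho,\qquad|H''(e)|\le H'(e)/e_0\le1/e_0 .
\]
Since $\beta$ is quadratic on $[M_1,M]$,
\[
S'(e)=\frac2k\artanh\sqrt{e/\hat\delta}\le\frac1k\log\frac{4\hat\delta}{\hat\delta-e},\qquad S''(e)\ge\frac1{k(\hat\delta-e)} .
\]
If $\hat\delta-e\ge e_0/k$, then $S'(e)<\rho$ by \eqref{k}, so $g'(e)<0$. If $\hat\delta-e<e_0/k$ and $e<\delta$, then $g''>0$ on $[e,\delta]$, so $g'(e)<g'(\delta)=0$. This proves \eqref{gpos}.

{\bf Step 3. Minimality.} Let $\chi\le\psi\le\varphi$, and put
\[
\mu=\max\psi,\qquad e=\max\{0,-\min_yb(y,\psi(y))\}\in[0,\delta].
\]
The function $\psi$ crosses the levels of both branches, and it crosses each level of $(m,\mu)$ at least twice. The Jacobi--Maupertuis inequality $\frac12\psi'^2+b\ge|\psi'|\sqrt{2(b+e)}-e$ therefore gives
\begin{equation}\label{JM}
E(\psi)\ge G(e)+2\int_m^\mu\sqrt{2(\beta+e)}\,ds-e .
\end{equation}
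Equality requires $|\psi'|=\sqrt{2(b+e)}$ almost everywhere. In that case, by the area formula, $\psi$ needs an interval of length at least $\int ds/\sqrt{2(b+e)}$ to cross a given range of levels.

Suppose first that $\mu\le M_1$. We show that $E(\psi)>E(\chi)$ unless $\psi=\chi$. Under (H2) we have $b(y,s)\ge\sigma(m-s)$, with equality along $\chi$. The functional with this affine potential is strictly convex and has $\chi$ as a critical point, so the claim follows. Under (H1) the claim is clear if $\chi\equiv0$. Otherwise, $e=0$ and \eqref{JM} gives $E(\psi)\ge E(\chi)$. If equality holds, then $\psi$, starting from either wall, reaches no level sooner than $\chi$ does. Here we use that $\chi'\ne0$ almost everywhere. So $\psi\le\chi$, that is, $\psi=\chi$.

Suppose next that $\mu>M_1$. If $e\le e_0$, then $\sqrt{2(\beta+e)}\le w$ and \eqref{barrier} give
\[
2\int_m^{M_1}\sqrt{2(\beta+e)}\,ds\ge2\int_0^\ell(w^2-2\delta)\,dt\ge A/2 .
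\]
Hence $E(\psi)\ge E(\chi)+A/4$. If $e>e_0$, then $\mu=\mu(e)$, and \eqref{JM} reads $E(\psi)\ge g(e)$. By \eqref{gpos}, $E(\psi)>E(\varphi)$ unless $e=\delta$ and equality holds in \eqref{JM}. In that last case $\psi=M$ at the midpoint of $[y_1,y_2]$. Moving away from the midpoint, $\psi$ descends to no level sooner than $\varphi$ does. So $\psi=\varphi$, first on $[y_1,y_2]$ and then on $[0,1]$.
\end{proof}

With $\gamma=0$, the pair $(-\chi',-\varphi')$ is admissible, with $\cB=b-E(\chi)$ and $P_--P_+=\delta$. Indeed, $b$ is Lipschitz, and no chord below the level $m$ crosses the line $y=y_0$.

The smoothness hypothesis of Proposition \ref{pro_exist} can be met in two situations. If $\chi$ is smooth and $\chi'$ has no zeros, there is only one branch, and we take for $\beta_0$ a smooth extension of $\beta_l$ or $\beta_r$; then (H1) holds. If $\chi'$ is affine, we take
\begin{equation}\label{affine}
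\beta_0(s)=\tfrac12\chi'(0)^2+\chi''s .
\end{equation}
This function extends both $\beta_l$ and $\beta_r$, and it satisfies (H1) or (H2).

\section{Proofs of Theorems \ref{thm_wall} and \ref{thm_one}}\label{sec_last}

\begin{proof}[Proof of Theorem \ref{thm_wall}]
Necessity is Lemma \ref{lem_wall}. For sufficiency put $p_\pm=-\underline v_\pm$ and $q_\pm=-\bar v_\pm$. Then
\[
p_-<p_+,\qquad q_+<q_-,\qquad p_+^2-p_-^2=q_+^2-q_-^2=:2\delta .
\]
By the first symmetry in \eqref{sym} we may assume $\delta\ge0$, which forces $p_+>0>q_+$. By Propositions \ref{pro_exist} and \ref{pro_cal}, it suffices to find an admissible pair satisfying the smoothness hypothesis, with
\[
(\phi'(0),\phi'(1))=(p_-,q_-),\qquad(\varphi'(0),\varphi'(1))=(p_+,q_+).
\]

{\bf Case 1: $p_-\ge0$ or $q_-\le0$.} Then $\delta>0$. The function $\chi$ with $\chi(0)=0$ and $\chi'=(1-y)p_-+yq_-$ satisfies the assumptions of Section \ref{sec_pairs}. Apply Proposition \ref{pro_cap} with \eqref{affine} and $\gamma=0$, and put $\phi=\chi$. By (a) and (b),
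\[
\varphi'(0)=\sqrt{p_-^2+2\delta}=p_+,\qquad\varphi'(1)=-\sqrt{q_-^2+2\delta}=q_+ .
\]

{\bf Case 2: $p_-<0<q_-$.} Choose $\delta_+$ with $\delta<\delta_+<\frac12\min\{p_+^2,q_+^2\}$, and let $\delta_-=\delta_+-\delta>0$. Let $\chi'$ be the positive affine function with
\[
\chi'(0)^2=p_\pm^2-2\delta_\pm,\qquad\chi'(1)^2=q_\pm^2-2\delta_\pm .
\]
Fix $0<\gamma<\min\{A_0(\delta_+),A_0(\delta_-)\}$ and use \eqref{affine}. Apply Proposition \ref{pro_cap} to $(\chi,\delta_+,\gamma)$ to obtain $\varphi$. Apply it to $(-\chi,\delta_-,\gamma)$ to obtain a function which we call $-\phi$. Then $\phi<\chi<\varphi$ in $(0,1)$, and the wall derivatives are as required.

The two constructions extend the affine function \eqref{affine} above $c$ and below $0$. Together they define a smooth function $\beta$ on $[\min\phi,\max\varphi]$. For $E(\psi)=\int(\frac12\psi'^2+\beta(\psi))$ we have $E(\phi)=E(\varphi)=E(\chi)-\gamma$. So (A1) and (A2) hold with $\cB=\beta-E(\varphi)$.

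Let $\psi\in\cK$. If $\beta(\psi)\ge0$ everywhere, the Jacobi--Maupertuis inequality gives $E(\psi)\ge G(0)>E(\varphi)$. Otherwise, note that both constructions satisfy (H1), so $\beta$ is negative only on its two monotone quadratic end pieces. The minimum $-e$ of $\beta(\psi)$ is thus attained at a maximum or a minimum of $\psi$. By symmetry assume the former, so that $\mu=\max\psi>M_1$. The function $\psi$ crosses $(0,c)$ at least once and $(c,\mu)$ at least twice, so \eqref{JM} holds. The last paragraph of the proof of Proposition \ref{pro_cap} applies unchanged, and gives $E(\psi)>E(\varphi)$ unless $\psi=\varphi$. This proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}]
Suppose that $U$ changes sign at most once. Replacing $(U,\bv)$ by $(-U,-\bv)$ if necessary, we may assume that $\chi=-\int_0^yU$ satisfies the assumptions of Section \ref{sec_pairs}. Apply Proposition \ref{pro_cap} with $\gamma=0$ and any $\delta>0$. In the two smooth situations choose $\beta_0$ as at the end of that section; in general take $\beta_0$ constant. Proposition \ref{pro_exist} gives the required flow.

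Conversely, suppose that a far field of an upward flow with bounded vorticity changes sign at least twice. By \eqref{sym} we may assume that $\varphi'(z_1)>0>\varphi'(z_2)$ and $\varphi'(z_3)>0$, where $0<z_1<z_2<z_3<1$. Let $z\in(z_2,z_3)$ minimize $\varphi$ on $[z_2,z_3]$, so that $\varphi'(z)=0$. For small $h>0$ define
\[
\psi(y)=\min\{\varphi(t):y\le t\le\min\{y+h,z\}\}\qquad\text{for }z_1\le y\le z,
\]
and $\psi=\varphi$ elsewhere. Then $\psi$ is Lipschitz, $\psi\in\cK$, and $\psi(z_2)<\varphi(z_2)$. Since $\psi$ is close to $\varphi$, it is neither $\phi$ nor $0$.

Let $y\in(z_1,z)$ be a point where $\psi$ is differentiable, and let $t$ realize the minimum. There are three possibilities.
\begin{itemize}
\item If $t=y$, then $\psi'(y)=\varphi'(y)\ge0$.
\item If $t=y+h<z$, then $\psi'(y)=\varphi'(y+h)\le0$.
\item Otherwise, apart from the point $y=z-h$, we have $\psi'(y)=\varphi'(t)=0$.
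\end{itemize}
Each follows because $\psi$ is touched from above at $y$, by $\varphi$, by $\varphi(\cdot+h)$ or by a constant. Treating the positive and negative parts of $\psi'$ separately, we get $\int\psi'^2\le\int\varphi'^2$.

The horizontal segment from $(y,\psi(y))$ to $(t,\varphi(t))$ lies in $D$ after being lowered slightly. Hence $\cB(y,\psi(y))=P_++\frac12\varphi'(t)^2=P_++\frac12\psi'(y)^2$. It follows that
\[
I(\psi)=P_++\int_0^1\psi'^2\le0 .
\]
This contradicts \eqref{cal} and Proposition \ref{pro_nec}.
\end{proof}

We end with the three examples announced in the introduction.

\begin{remark}\label{rem_branch}
Let $U$ in Theorem \ref{thm_one} change sign at $y_0$, without being odd about $y_0$ on the largest symmetric interval. Then $\beta_l\ne\beta_r$ on their common domain, although $\beta_l(m)=\beta_r(m)$. Since $\omega=(\partial_s\cB)\circ T$, the vorticity is not a function of $u$.
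\end{remark}

\begin{remark}\label{rem_Pois}
By Theorem \ref{thm_one}, the Poiseuille profile $y(1-y)$ is the far field of a least total curvature flow with bounded vorticity. No such flow is in $C^2(\overline\Omega)$. By symmetry we may take it upward, with $\phi=y^2/2-y^3/3$. Lemma \ref{lem_wall} gives $x_0$ with $u_y(x_0,0)>0$. For small $y$ and $s=u(x_0,y)$, (A2) yields
\[
\omega(x_0,y)=\phi''(\phi^{-1}(s))=1-2\sqrt{2s}+O(s),
\]
which is not Lipschitz in $y$.
\end{remark}

\begin{remark}\label{rem_split}
Take $\chi\equiv0$, $\beta_0(s)=s$ and $\gamma=0$. The resulting stream function $u\ge0$ tends to $0$ as $x\to-\infty$, and for $x$ very negative it solves $\Delta u=1$ in $\{u>0\}$. If $u(z)>0$ at such a point $z$, then $u-\frac14|\cdot-z|^2$ contradicts the maximum principle in $\{u>0\}\cap B_1(z)$. So, after a translation, $u=0$ for $x\le0$. The functions
\[
u(x-t,y)-u(-x-t,y),\qquad t>0,
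\]
define split flows with the same far fields, and no two of them are translates of each other.
\end{remark}

\end{document}
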